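# An integral test for the shape theorem of the $t$-PNG model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drillick and Lin showed that the $t$-PNG height function converges almost surely to its limit shape. We determine the exact almost sure size of the error, for every $t\in[0,1)$. An explicit integral test decides which upper and lower envelopes are eventually respected, either along a ray or uniformly over a window of directions of any polynomial size. A special case is a law of the iterated logarithm with sharp constants. We also characterize the windows on which the shape theorem itself holds almost surely. The main tool is a product-form duality between a forward and a backward copy of the model.

## 1. Introduction

### 1.1. Background

The height of the polynuclear growth (PNG) model at $(x,y)$ is the length of the longest increasing chain of Poisson points in $[0,x]\times[0,y]$. It is asymptotic to $2\sqrt{xy}$ and has Tracy–Widom fluctuations [BDJ]. Aggarwal, Borodin and Wheeler [ABW] found a deformation, the $t$-PNG model, with the same fluctuations. Drillick and Lin [DL] then proved its strong law of large numbers.

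For a random walk, the precise almost sure error in the strong law is given by the law of the iterated logarithm and, in final form, by the Kolmogorov–Erdős–Feller integral test. We prove such a test for the two-parameter $t$-PNG height function.

### 1.2. The $t$-PNG model

Fix $t\in[0,1)$ and take a Poisson process of intensity $1$ in the quadrant. Its points are called *nucleations*. Each nucleation sends one line upward and one to the right. Whenever two lines meet, an independent coin is tossed: both lines continue with probability $t$, and both stop otherwise. The height $N(x,y)$ is right-continuous, vanishes on the axes, and increases by one across each line in either coordinate direction.

Define the *radius* and *angle* of $(x,y)$ by
$$r=\sqrt{xy/(1-t)},\qquad \theta=\tfrac12\log(x/y).$$
The main theorem of [DL] says that almost surely $N/(2r)\to1$ along every ray.

### 1.3. Statement of main results

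To a function $W:[1,\infty)\to[0,\infty)$ we attach the window
$$\mathcal W=\{r\ge1,\ |\theta|\le W(r)r^{-1/3}\}.$$
Thus $W=0$ gives a ray and $W(r)=cr^{1/3}$ gives a sector. The law of $N$ is invariant under translations of $\theta$, so nothing is lost by centering the window at $\theta=0$.

**Theorem 1.1.** *Let $\varphi:[1,\infty)\to[1,\infty)$ be nondecreasing. Let $W$ be measurable, and suppose that $W(r')\le C_0W(r)$ whenever $\frac12\le r'/r\le2$, for some constant $C_0$. Let $U_\pm$ be the event that*
$$\pm(N-2r)\ge\varphi(r)\,r^{1/3}$$
*at points of $\mathcal W$ with arbitrarily large radius. Put*
$$I_+=\int_1^\infty(1+W\varphi)\,e^{-\frac43\varphi^{3/2}}\,\frac{dr}r,\qquad I_-=\int_1^\infty(1+W\varphi^4)\,\varphi^{47/8}\,e^{-\frac1{12}\varphi^3}\,\frac{dr}r.$$
*Then $\mathbb P(U_\pm)=0$ if $I_\pm<\infty$, and $\mathbb P(U_\pm)=1$ if $I_\pm=\infty$.*

**Corollary 1.2.** *Let*
$$\mathcal E_s(x,y)=\frac{N(sx,sy)-2s\sqrt{xy/(1-t)}}{s^{1/3}\,(xy/(1-t))^{1/6}}.$$

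*(i) For fixed $x,y>0$, almost surely*
$$\limsup_{s\to\infty}\frac{\mathcal E_s(x,y)}{(\log\log s)^{2/3}}=\Big(\frac34\Big)^{2/3},\qquad \liminf_{s\to\infty}\frac{\mathcal E_s(x,y)}{(\log\log s)^{1/3}}=-12^{1/3}.$$

*(ii) For compact $K\subset(0,\infty)^2$ with nonempty interior, almost surely*
$$\limsup_{s\to\infty}\frac{\sup_K\mathcal E_s}{(\log s)^{2/3}}=4^{-2/3},\qquad \liminf_{s\to\infty}\frac{\inf_K\mathcal E_s}{(\log s)^{1/3}}=-4^{1/3}.$$

The theorem of [DL] also gives $N/(2r)\to1$ in probability as $r\to\infty$, with no restriction on $\theta$. Our second theorem identifies when this convergence is almost sure.

**Theorem 1.3.** *Let $W$ be any nondecreasing function. If $\log(1+W(r))=o(r)$, then almost surely $N/(2r)\to1$ as $r\to\infty$, uniformly in $\mathcal W$. Otherwise this convergence almost surely fails.*

**Remark 1.4.** Theorem 1.1 gives all lower-order corrections to Corollary 1.2. For example, on a ray with $\varphi^3/12=\log\log r+\beta\log\log\log r$, the event $U_-$ occurs if and only if $\beta\le71/24$. On a sector with $\varphi^3/12=\frac13\log r+\beta\log\log r$, it occurs if and only if $\beta\le103/24$.

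**Remark 1.5.** The hypothesis of Theorem 1.1 allows $|\log(x/y)|$ to be as large as any fixed power of $xy$. We make no claim about the form of the test for superpolynomial $W$.

### 1.4. The backward $t$-PNG model

From now on we rescale both axes so that the nucleations have intensity $1-t$. Then $r(z)=\sqrt{xy}$ for $z=(x,y)$. The law of $N(z)$ depends only on $r=r(z)$, and we write $X_r$ for a variable with this law. For $z\le z'$ coordinatewise, let $[z,z']$ be the rectangle they span, and put $\rho(z,z')=r(z'-z)$.

The *backward model* from a point $p$ is the $t$-PNG model in $[0,p]$ turned by $180^\circ$, so that its lines run down and to the left. Its height $g_p$ satisfies $g_p(p-\cdot)\overset d=N(\cdot)$ on $[0,p]$.

Let $\chi\ge0$ be an integer variable with $\mathbb P(\chi\le k)=\prod_{i>k}(1-t^i)$ for $k\ge0$. It has an exponential tail. To each point $p$ under consideration we attach an independent copy $\chi_p$, and we set
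$$H(p)=N(p)+\chi_p.$$

A *cut* is a down-right path $\Gamma$ from the top left to the bottom right corner of $[0,p]$. Along a cut, $S=N+g_p$ starts at $0$ and moves by steps $\pm1$. For an integer $a$ define
$$\Psi_a(\Gamma)=\mathbf 1\{\max_\Gamma S\le a\}\ \mathbb P(\chi\le a)\prod_{\text{steps }j\to j+1\text{ of }S}(1-t^{a-j}).$$
For real $a$, let $\Psi_a=\Psi_{\lfloor a\rfloor}$.

A *lower set* is a closed set $D$ such that $[0,z]\subset D$ for all $z\in D$. The axes are always understood to belong to $D$. Let $\mathcal F_D=\sigma(N(z):z\in D)$. Let $\partial_pD$ be the cut formed by those points of $D\cap[0,p]$ that no other point of this set exceeds in both coordinates.

**Proposition 1.6 (Duality).** *If $g_p$ is independent of $\mathcal F_D$, then*
$$\mathbb P(H(p)\le a\mid\mathcal F_D)=\mathbb E[\Psi_a(\partial_pD)\mid\mathcal F_D].$$

### 1.5. Proof idea

Consider a deviation of size $\pm un^{1/3}$ at radius $n$. Its typical overshoot is $b=\eta n^{1/3}$, where $\eta=u^{-1/2}$ for the upper tail and $\eta=u^{-2}$ for the lower tail. We show that such deviations occur in clusters of radial length $b^3$ and transversal width $b^2$. A dyadic piece of $\mathcal W$ contains about $\eta^{-3}(1+W\eta^{-2})$ cells of this size. Multiplying by the Tracy–Widom tail gives the integrands of Theorem 1.1.

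The main work is to decorrelate distinct cells, with errors small compared with the probability of a single deviation. For $t>0$ the usual geodesic arguments are unavailable, since crossings depend on the lines arriving from the boundary. We use the duality instead. It yields a variational formula with a logarithmic error, a Harris inequality and a covariance bound.

The lower tail needs one more idea. A profile that makes a low value at $p$ likely would also give a reasonable chance of a much lower value shortly before $p$. The one-point tail therefore forces such profiles to be rarer than the low value itself.

### 1.6. Literature review

Besides [ABW, DL], work on $t$-PNG includes one-point large deviations [DLM, CMR] and local convergence [BBBEJ]. We know of no earlier sharp almost sure rate for $t>0$.

Ledoux [Le] initiated the study of iterated logarithm laws in last passage percolation. After [BGHK], the sharp constants for exponential weights were obtained in [BBBK1]. Fractional logarithm laws originate with Paquette and Zeitouni [PZ]. For $t=0$, the paper [BBBK2] obtains the constants of Corollary 1.2(ii) along a coordinate line, and notes the iterated logarithm law on the diagonal. For the KPZ equation and the KPZ fixed point, see [DG, DGL]. These results concern leading constants.

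Counting cells of the cluster size is a method of Pickands [Pi], and the use of superadditivity for upper deviations goes back to [Le]. The function $\Psi_a$ is an analogue of the product-form self-dualities in [CFG, FKZ]. The shift $\chi$ appears in [DLM]. Approximate variational descriptions of ASEP and the stochastic six-vertex model are used in [ACH].

### Outline

Section 2 proves the duality and its consequences. Section 3 contains maximal inequalities. Section 4 treats the case $I_\pm<\infty$. Section 5 proves the decorrelation estimates, and Section 6 completes the proofs. The one-point estimates are derived from known formulas in Appendix A.

## 2. Duality and correlation inequalities

We construct $N$ and the backward models together. Their nucleation sets will be subsets of one finite set $\Omega$ whose points have distinct coordinates. The horizontal and vertical lines through $\Omega$ form a grid, and each model has its own independent coin at each vertex. Heights are constant on the faces of the grid, and a fixed cut almost surely avoids the vertices. The values of $N$ on a cut depend only on nucleations and coins below it. Those of $g_p$ depend only on nucleations and coins above it.

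**Lemma 2.1.** *Let the cuts $\Gamma^-$ and $\Gamma^+$ differ only in that one vertex $v$ lies above $\Gamma^-$ and below $\Gamma^+$. Suppose that $v$ is a nucleation for both $N$ and $g_p$, or for neither. Condition on the nucleations, the coins of $N$ below $\Gamma^-$, and the coins of $g_p$ above $\Gamma^+$. Then $\Psi_a(\Gamma^-)$ and $\Psi_a(\Gamma^+)$ have the same mean.*

*Proof.* Both cuts pass from the face northwest of $v$ to the face southeast of it. The cut $\Gamma^-$ crosses the left and bottom edges at $v$, and $\Gamma^+$ crosses the top and right edges. The conditioning fixes all other steps of $S$, the lines entering $v$, and the value $j$ of $S$ on the northwest face. We may assume that $a$ is an integer and $j\le a$. A *peak* $j\to j+1\to j$ contributes the factor $1-t^{a-j}$, with $0^0=1$. A *valley* $j\to j-1\to j$ contributes $1-t^{a-j+1}$.

If $v$ is a nucleation, no line enters it. The two backward lines make a peak on $\Gamma^-$, and the two forward lines make a peak on $\Gamma^+$.

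Otherwise, at most one line enters $v$ vertically, because its column contains only one point of $\Omega$. Likewise at most one line enters horizontally. If two forward lines enter, then $\Gamma^-$ has a valley, while $\Gamma^+$ has a peak with probability $t$ and no step otherwise. The means agree because
$$t(1-t^{a-j})+1-t=1-t^{a-j+1}.$$
The case of two backward lines is symmetric.

In the remaining cases all lines go straight, and $S$ takes the same steps on both cuts. Indeed, one forward and one backward line give either two up-steps or two down-steps. ∎

*Proof of Proposition 1.6.* Give $N$ and $g_p$ the same nucleations. The restriction of $g_p$ to $\partial_pD$ is still independent of $\mathcal F_D$. Move the cut from $\partial_pD$ across the vertices of $[0,p]\setminus D$, in order of increasing $x+y$. By Lemma 2.1, the mean of $\Psi_a$ given $\mathcal F_D$ and the nucleations never changes.

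The last cut follows the top and right sides of $[0,p]$. There $g_p=0$, so $S$ climbs from $0$ to $N(p)$ and then descends. On this cut $\Psi_a=\mathbb P(\chi\le a-N(p)\mid N)$. ∎

**Corollary 2.2.** *Let $M=\max_{\partial_pD}(N+g_p)$, with $g_p$ independent of $\mathcal F_D$.*

*(i) For every integer $L\ge1$,*
$$\mathbb P(M\le a-L\mid\mathcal F_D)-e\le\mathbb P(H(p)\le a\mid\mathcal F_D)\le\mathbb P(M\le a\mid\mathcal F_D),$$
*where $e\ge0$ and $\mathbb Ee\le C(1+r(p)^2)t^L$.*

*(ii) If $z\in\partial_pD$ is $\mathcal F_D$-measurable, then*
$$\mathbb P(H(p)-N(z)\le y\mid\mathcal F_D)\le\mathbb P(X_\rho\le y)\big|_{\rho=\rho(z,p)}.$$
*The same holds for $N(p)$ in place of $H(p)$, with the extra factor $\mathbb P(\chi=0)^{-1}$.*

*Proof.* We have $\Psi_a\le\mathbf 1\{M\le a\}$. If $M\le a-L$, every factor of $\Psi_a$ is at least $1-Ct^L$, and the expected number of up-steps is at most $2r(p)^2$. This proves (i). Part (ii) follows from $M\ge N(z)+g_p(z)$. ∎

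**Proposition 2.3 (Harris inequality).** *For distinct points $p_1,\dots,p_k$,*
$$\mathbb P\big(H(p_i)\le a_i\text{ for all }i\big)\ge\prod_i\mathbb P(H(p_i)\le a_i).$$

*Proof.* Give $N,g_{p_1},\dots,g_{p_k}$ the same nucleations $\Omega$. Sweep the $k$ cuts across the vertices simultaneously, starting from the axes. We claim that the mean of $\prod_i\Psi_{a_i}$ given $\Omega$ never decreases. At a given vertex, condition on the earlier coins of $N$ and the later coins of the backward models.

If two forward lines enter the vertex, the old factors are fixed. The new factors are nonnegative nonincreasing functions of the same crossing indicator, so the mean of their product is at least the product of their means. In every other case the new factors are fixed and the old ones are independent. Lemma 2.1 gives the claim in both cases.

This proves the inequality conditionally on $\Omega$. Each probability $\mathbb P(H(p_i)\le a_i\mid\Omega)$ can be computed on any cut. If a point $v$ is added to $\Omega$, use a cut that crosses the top and right edges at $v$. The only change in $S$ is one extra peak, so the probability does not increase. The Harris inequality for Poisson processes [LP, Chapter 20] finishes the proof. ∎

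**Proposition 2.4 (Covariance bound).** *Let $p\ne p'$, let $L\ge2$ be an integer, and put $R=([0,p]\cap[0,p'])\setminus D$. Suppose that $F,G,G'$ are deterministic Borel functions on $R$ with*
$$\min(F+G-a,\ F+G'-a')\le-L.$$
*Then the covariance of $\mathbf 1\{H(p)\le a\}$ and $\mathbf 1\{H(p')\le a'\}$ given $\mathcal F_D$ has absolute value at most*
$$2\,\mathbb P(N\not\le F\text{ on }R\mid\mathcal F_D)+2\,\mathbb P(g_p\not\le G\text{ on }R)+2\,\mathbb P(g_{p'}\not\le G'\text{ on }R)+e,$$
*where $e\ge0$ and $\mathbb Ee\le C(1+r(p)+r(p'))^4t^{L-1}$.*

*Proof.* Let $U$ be the union of $[0,p]\setminus[0,p']$ and $\{z\in R:F+G'\le a'-L\}$. Construct $g_p$ and $g_{p'}$ from independent Poisson processes. Let $N$ use the nucleations of $g_p$ in $U$, and those of $g_{p'}$ elsewhere.

List the vertices of $([0,p]\cup[0,p'])\setminus D$ as $v_1,\dots,v_K$, in order of increasing $x+y$. Let $Y_k$ be the product of the two functions $\Psi_a$ and $\Psi_{a'}$ after the cuts have passed $v_1,\dots,v_k$. The covariance equals $\mathbb E[Y_K-Y_0\mid\mathcal F_D]$.

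Let $\mathcal G_k$ be generated by $\mathcal F_D$, all nucleations, the coins of $N$ before $v_k$, and the backward coins after $v_k$. Let $B_k$ be the indicator of the following two conditions.

- For each $v_i\in R$ with $i\le k$, we have $N\le F(v_i)$ on the face southwest of $v_i$.
- For each $v_i\in R$ with $i\ge k$, we have $g_p\le G(v_i)$ and $g_{p'}\le G'(v_i)$ on the face northeast of $v_i$.

Then $B_k$ is $\mathcal G_k$-measurable.

Suppose that $B_k=1$ and $v_k\in U$. Lemma 2.1 applies to the first factor of $Y$. If $v_k\notin R$, the second factor does not change. If $v_k\in R$, then $N+g_{p'}\le a'-L+2$ on the four faces at $v_k$. The second factor is then within $2t^{L-1}$ of the same $\mathcal G_k$-measurable number before and after the move. For $v_k\notin U$ the two factors exchange roles. In all cases,
$$\big|\mathbb E[B_k(Y_k-Y_{k-1})\mid\mathcal G_k]\big|\le4t^{L-1}.$$

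The set $\{k:B_k=1\}$ is an interval, so $\sum_kB_k(Y_k-Y_{k-1})\in[-1,1]$. This sum equals $Y_K-Y_0$ when $N\le F$, $g_p\le G$ and $g_{p'}\le G'$ on $R$. Finally, $K$ is at most the square of the number of nucleations in the two rectangles. ∎

## 3. Maximal inequalities

The positive constants $c,C$ may depend on $t$ and $W$. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-A})$ for every $A$. At scale $n$ we always take $L=\lceil(\log n)^2\rceil$, so the errors $e$ of Section 2 have mean $O(n^{-\infty})$.

We use the coordinates $\tau=(x+y)/2$ and $\xi=(x-y)/2$. In these coordinates,
$$2\tau-2\xi^2/\tau\ \le\ 2r=2\sqrt{\tau^2-\xi^2}\ \le\ 2\tau-\xi^2/\tau.\tag{3.1}$$
The maps $(x,y)\mapsto(cx,y/c)$ preserve $r$, $\rho$ and the law of the model. *The frame of $p$* means the coordinates obtained by applying the map that puts $p$ on the diagonal. We write $\bar N=N-2r$, and $F_2$ for the GUE Tracy–Widom distribution function.

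**Proposition 3.1.** *Let $Z_r$ be either $X_r$ or $X_r+\chi$.*

*(i) For $\ell\ge\max(r,1)$ and $v\ge0$,*
$$\mathbb P(Z_r\ge2r+v\ell^{1/3})\le Ce^{-c\min(v^{3/2},\,v\ell^{1/3})},\qquad\mathbb P(Z_r\le2r-v\ell^{1/3})\le Ce^{-c\min(v^3,\,v\ell^{1/3})}.$$

*(ii) As $r\to\infty$, uniformly in the indicated ranges,*
$$\mathbb P(Z_r>2r+ur^{1/3})\sim1-F_2(u)\quad(0\le u\le\log r),$$
$$\mathbb P(Z_r\le2r-ur^{1/3})\sim F_2(-u)\quad(0\le u\le\sqrt{\log r}).$$

The proof is in Appendix A. Since $Z_r\ge0$, only $v\le2\ell^{2/3}$ matters for the lower tail. Hence
$$\mathbb P(Z_r\le2r-v\ell^{1/3})\le Ce^{-cv^{3/2}}.\tag{3.2}$$

**Lemma 3.2.** *Let $\ell\ge1$ and $R=\{z\in[0,p]\setminus D:\rho(z,p)\le\ell\}$. Then*
$$\mathbb P\Big(\sup_R\,(N+2\rho(\cdot,p))>y\ \Big|\ \mathcal F_D\Big)\le2\,\mathbb P\big(H(p)>y-C\ell^{1/3}\mid\mathcal F_D\big).$$

*Proof.* Since $N$ is monotone and $\rho$ is continuous, it suffices to treat finitely many points $z_1,\dots,z_k\in R$, listed by increasing $\tau$. Put $D_i=D\cup\bigcup_{j\le i}[0,z_j]$, so that $z_i\in\partial_pD_i$. The event that $i$ is the first index with $N(z_i)+2\rho(z_i,p)>y$ belongs to $\mathcal F_{D_i}$. On this event, Corollary 2.2(ii) and (3.2) give $H(p)>y-C\ell^{1/3}$ with conditional probability at least $\frac12$. Sum over $i$. ∎

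Let $p$ have radius $m$, and let $2\le b\le m^{1/3}/2$. In the frame of $p$, define the *cell*
$$\mathcal C(p,b)=\{|\tau-m|\le b^3,\ |\xi|\le b^2\}.$$
It contains every point with $|r-m|\le b^3/2$ and $|\theta-\theta(p)|\le b^2/(4m)$. Let $p_+$ and $p_-$ be the points on the ray of $p$ with radii $m+2b^3$ and $m-5b^3$.

**Lemma 3.3.** *Write $\mathcal C=\mathcal C(p,b)$.*

*(i) For all $y$, $\ \mathbb P(\sup_{\mathcal C}\bar N>y)\le2\,\mathbb P\big(H(p_+)-2r(p_+)>y-Cb\big)$.*

*(ii) For $y\ge0$, $\ \mathbb P\big(\inf_{\mathcal C}\bar N<\bar N(p_-)-yb\ \big|\ N(p_-)\big)\le Ce^{-cy^{3/2}}$.*

*Proof.* By (3.1), $2r+2\rho(\cdot,p_+)\ge2r(p_+)-4b$ on $\mathcal C$. So (i) follows from Lemma 3.2.

For (ii), assume $y\ge1$. Let $b_k=2^{-k}b$, and choose $k_*$ with $b_{k_*}\in[1,2)$. For $z\in\mathcal C$ and $0\le k\le k_*$, choose a point $z_k$ of the $(\tau,\xi)$-lattice $b_k^3\mathbb Z\times b_k^2\mathbb Z$ with
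$$\tau(z)-\tau(z_k)\in[2b_k^3,3b_k^3),\qquad|\xi(z)-\xi(z_k)|\le b_k^2/2.$$
Set $z_{-1}=p_-$. Then $z_{-1}\le z_0\le\dots\le z_{k_*}\le z$. The link $(z_{k-1},z_k)$ has $\tau$-increment $\sigma\le Cb_k^3$, and $\rho(z_{k-1},z_k)\ge\sigma-Cb_k$. As $z$ varies, there are at most $C\,32^k$ such links.

By Corollary 2.2(ii) and (3.2), the increment of $N$ on a link is less than $2\rho-y2^{k/2}b_k$ with conditional probability at most $C\exp(-cy^{3/2}2^{3k/4})$. These bounds sum to at most $Ce^{-cy^{3/2}}$. If no link has such a small increment, then
$$\bar N(z)\ge N(z_{k_*})-2\tau(z)\ge\bar N(p_-)-Cyb\qquad\text{for all }z\in\mathcal C.$$
Rescaling $y$ gives the claim. ∎

**Lemma 3.4.** *Except with probability $Ce^{-cv^{3/2}}+O(n^{-\infty})$,*
$$|\bar N|\le vn^{1/3}+|\xi|\tau^{-1/3}\qquad\text{throughout }\{0<\tau\le n\}.$$

*Proof.* Assume $v\ge1$. Consider the part of $[0,2n]^2$ where $m/2\le r\le m$, for $m=2^{-i}n\ge n^{1/4}$. Cover it by cells with $b\asymp m^{1/3}$, using a bounded number for each value of $j=\lfloor|\theta|m^{1/3}\rfloor$. The total number of cells is polynomial in $n$. By Lemma 3.3 and Proposition 3.1(i), each cell satisfies
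$$\mathbb P(\sup|\bar N|>ym^{1/3})\le Ce^{-cy^{3/2}}+O(n^{-\infty}).$$
We have $|\xi|\tau^{-1/3}\ge cr^{2/3}|\theta|$. Taking $y=v2^{i/3}+cj$ and summing over $i,j$ handles the points with $r\ge n^{1/4}$.

The same bound shows that $N\le3n^{1/4}$ on $\{r=n^{1/4}\}\cap[0,2n]^2$, except with probability $O(n^{-\infty})$. Monotonicity of $N$ handles the remaining points. ∎

## 4. The convergent case

Fix one of the two signs. We use the following notation.

| sign | $V(u)$ | $\eta(u)$ | $q(u)$ |
|---|---|---|---|
| $+$ | $\frac43u^{3/2}$ | $u^{-1/2}$ | $1-F_2(u)$ |
| $-$ | $\frac1{12}u^3$ | $u^{-2}$ | $F_2(-u)$ |

By [BBD], there are constants $c_\pm>0$ such that, as $u\to\infty$,
$$q(u)\sim c_+u^{-3/2}e^{-V(u)}\quad\text{or}\quad q(u)\sim c_-u^{-1/8}e^{-V(u)},\tag{4.1}$$
according to the sign.

In this section and the next, $n$ and $u$ are large and $V(u)\le C\log n$. In particular $q=q(u)\ge n^{-C}$, so an error $O(n^{-\infty})$ can be absorbed into $qe^{-u}$. Put
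$$b=\eta(u)n^{1/3},\qquad a_z=2r(z)\pm u\,r(z)^{1/3}.$$
Let $A_p=\{H(p)>a_p\}$ for the sign $+$, and $A_p=\{H(p)\le a_p\}$ for the sign $-$. By Proposition 3.1(ii), $\mathbb P(A_p)\sim q$ when $r(p)\asymp n$.

**Lemma 4.1.** *There are constants $0<c_1<C_1$ with the following property. Let $w(y)=\max(e^{-c_1y},e^{-C_1y})$. For $r(p)\in[n/2,4n]$ and all real $y$,*
$$\mathbb P\big(\pm(H(p)-a_p)\ge yb\big)+\mathbb P\Big(\sup_{z\in\mathcal C(p,b)}\pm(N(z)-a_z)\ge yb\Big)\le Cq\,w(y)+O(n^{-\infty}).$$

*Proof.* By (4.1), $q(u+y\eta)\le Cq\,w(y)$ if $u+y\eta\ge1$. If $u+y\eta<1$, then $q\,w(y)\ge1$ provided $C_1$ is large. After adjusting $c_1$ and $C_1$, Proposition 3.1(ii) gives the bound for $N$ and $H$ at any single point of radius in $[n/4,8n]$. Beyond the range of that proposition, the probabilities are $O(n^{-\infty})$ by monotonicity.

The function $ur^{1/3}$ varies by $O(u\eta^2b)=O(b)$ over the cell and the points $p_\pm$. For the sign $+$, apply Lemma 3.3(i). For the sign $-$, decompose according to $N(p_-)$ and apply Lemma 3.3(ii). Up to $O(n^{-\infty})$, the resulting bound is
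$$Cq\sum_{i\ge0}w(y-i-C)e^{-ci^{3/2}}\le Cq\,w(y).\qquad∎$$

Write $I_\pm=\int h(\varphi,W)\,dr/r$. For large $u$ the function $h$ decreases in $u$, and by (4.1),
$$h(u,W)\asymp\eta^{-3}(1+W\eta^{-2})\,q(u).\tag{4.2}$$
Put
$$W_k=W(2^k),\qquad W_k^*=\max_{j\le k}W_j,\qquad\Lambda_k=\log\big(k(1+W_k^*)\big).$$
The hypothesis on $W$ gives $\Lambda_k\le Ck$. Define $\underline u_k$ and $\overline u_k$ by $V(\underline u_k)=\Lambda_k/3$ and $V(\overline u_k)=2\Lambda_k$. For large $k$,
$$h(\overline u_k,W_k)\le C\Lambda_k^Ce^{-\Lambda_k}/k\le Ck^{-3/2}.\tag{4.3}$$
If $\varphi\to\infty$, then $I_\pm$, $\sum_kh(\varphi(2^k),W_k)$ and $\sum_kh(\varphi(2^{k+1}),W_k)$ converge or diverge together.

*Proof of Theorem 1.1 when $I_\pm<\infty$.* In this case $\varphi\to\infty$. Take $n=2^k$ and $u=\min(\varphi(2^k),\overline u_k)$. The part of $\mathcal W$ with $r\in[n,2n]$ is covered by $C\eta^{-3}(1+W_k\eta^{-2})$ cells. By Lemma 4.1 and (4.2), the probability that $\pm(N(z)-a_z)\ge0$ somewhere in it is at most $Ch(u,W_k)$. These bounds are summable by (4.3), so the Borel–Cantelli lemma gives $\mathbb P(U_\pm)=0$. ∎

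## 5. Decorrelation of rare events

### 5.1. Distant points

Let $r(p)=n$ and let $v$ be large. On $[0,p]$, in the frame of $p$, define
$$F_p=2r+vn^{1/3}+|\xi|\tau^{-1/3},\qquad G_p=2\rho(\cdot,p)+vn^{1/3}+|\xi|(n-\tau)^{-1/3}.$$
By Lemma 3.4, $N\le F_p$ and $g_p\le G_p$, except with probability $Ce^{-v}+O(n^{-\infty})$. The deficit $d_p=2n-2r-2\rho(\cdot,p)$ satisfies
$$d_p\ge\frac{\xi^2}\tau+\frac{\xi^2}{n-\tau},\qquad d_p\ge2(\tau-r)\ge r\,(\theta-\theta(p))^2.\tag{5.1}$$
Since $|\xi|\sigma^{-1/3}\le\frac12(\xi^2/\sigma+\sigma^{1/3})$ for $\sigma>0$, it follows that
$$F_p+G_p\le2n-2vn^{1/3}\qquad\text{wherever }d_p\ge10vn^{1/3}.\tag{5.2}$$

**Lemma 5.1.** *Let $u^5\le v\le(\log n)^5$ and $D\subset\{r\le v^{-12}n\}$. Then*
$$\mathbb P(A_p\mid\mathcal F_D)\le(1+o(1))\,\mathbb P(A_p)+e,$$
*where $e\ge0$, $\mathbb Ee\le Ce^{-v}+O(n^{-\infty})$, and $o(1)\to0$ as $n,u\to\infty$.*

*Proof.* Let $\Gamma$ be the part of $\partial_pD$ where $d_p\le10vn^{1/3}$. It is nonempty because the cut meets the ray of $p$. On $\Gamma$, (5.1) gives $\tau\le2v^{-12}n$ and $\xi^2\le10vn^{1/3}\tau$. By Lemma 3.4 at scale $2v^{-12}n$, we have $|\bar N|\le\delta:=n^{1/3}/v$ on $\Gamma$, except with probability $Ce^{-v}+O(n^{-\infty})$. The rest of the cut is controlled by (5.2).

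Let $Z=\max_\Gamma(2r+g_p)$, which is independent of $\mathcal F_D$. For $|a-2n|\le vn^{1/3}$, Corollary 2.2(i) now gives
$$\mathbb P(Z\le a-2\delta)-e\le\mathbb P(H(p)\le a\mid\mathcal F_D)\le\mathbb P(Z\le a+\delta)+e,$$
with $e$ as in the statement. Comparing with the expectations of these inequalities at $a\pm3\delta$, and enlarging $e$, we obtain
$$\mathbb P(H(p)\le a_p-3\delta)-e\le\mathbb P(H(p)\le a_p\mid\mathcal F_D)\le\mathbb P(H(p)\le a_p+3\delta)+e.$$
A shift by $3\delta$ changes $u$ by at most $3u^{-5}$. By (4.1) and Proposition 3.1(ii), it changes the tail probability by a factor $1+o(1)$. ∎

Now let $p,p'$ have radii $r\le r'$, and define $A_p,A_{p'}$ with parameters $u\le u'$. Call the pair *distant* if
$$r\le(u')^{-60}r'\qquad\text{or}\qquad|\theta(p)-\theta(p')|\ge(u')^{45}r^{-1/3}.$$

**Proposition 5.2.** *For a distant pair, as $r,u\to\infty$,*
$$\mathbb P(A_p\cap A_{p'})\le(1+o(1))\,\mathbb P(A_p)\mathbb P(A_{p'})+Ce^{-(u')^5}+O((r')^{-\infty}).$$

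*Proof.* Put $v=(u')^5$. If $r\le v^{-12}r'$, apply Lemma 5.1 to $p'$ with $D=[0,p]$.

Otherwise, let $D$ be the set of points of radius at most $v^{-12}r$. The angle of any $z\in([0,p]\cap[0,p'])\setminus D$ differs by at least $v^9r^{-1/3}/2$ from $\theta(p)$ or from $\theta(p')$. By (5.1), the corresponding deficit is at least $v^6r^{1/3}/4\ge10v(r')^{1/3}$. By (5.2), Proposition 2.4 applies with $F=\min(F_p,F_{p'})$, $G=G_p$ and $G'=G_{p'}$. It remains to apply Lemma 5.1 to both conditional probabilities. ∎

### 5.2. Separation in radius

We first bound from below the probability that a whole profile is low.

**Lemma 5.3.** *For large $\lambda\le(\log m)^{1/4}$,*
$$\mathbb P\Big(N\le2m-\frac{\xi^2}{4m}-\lambda m^{1/3}\text{ throughout }\{\tau=m\}\Big)\ge e^{-C\lambda^{16}}.$$

*Proof.* Let $\beta=\lambda^{-6}m^{1/3}$. Let $p_i$ have coordinates $\tau=m+\beta^3$ and $\xi_i=i\beta^2$, for the integers $i$ with $|\xi_i|\le m$. Set
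$$a_i=2(m+\beta^3)-\frac{\xi_i^2}{2m}-(\lambda+2)m^{1/3},\qquad B_i=\{H(p_i)\le a_i\}.$$
With $y_i=i\lambda^{-12}$, (3.1) gives $a_i\ge2r(p_i)+(y_i^2/4-\lambda-2)m^{1/3}$.

There are at most $3\lambda^{13}$ indices with $|y_i|\le\lambda$. For these, $\mathbb P(B_i)\ge e^{-C\lambda^3}$ by Proposition 3.1(ii). For the others, $\mathbb P(B_i^c)\le Ce^{-cy_i^2}$, and these bounds sum to at most $\frac12$. Proposition 2.3 yields $\mathbb P(\bigcap_iB_i)\ge e^{-C\lambda^{16}}$.

Suppose that the desired inequality fails at $z$. Choose $i$ with $|\xi(z)-\xi_i|\le\beta^2$. Since $\xi(z)^2\le2\xi_i^2+2\beta^4$ and $\rho(z,p_i)\ge\beta^3-\beta$, we have
$$N(z)+2\rho(z,p_i)\ge a_i+m^{1/3}=a_i+\lambda^6\beta.$$
Condition on the model in $\{\tau\le m\}$. By Corollary 2.2(ii) and Proposition 3.1(i), $B_i$ then has probability at most $Ce^{-c\lambda^{18}}$. So the probability in the statement is at least $e^{-C\lambda^{16}}-Ce^{-c\lambda^{18}}$. ∎

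For the next two lemmas, let $r(p)\in[n,2n]$, let $s\le u$ be large, and put $\ell=sb^3$. Note that $\ell/n\le u^{-1/2}$. In the frame of $p$, let
$$D_s=\{\tau\le r(p)-\ell\},\qquad\Sigma=\{\tau=r(p)-\ell,\ |\xi|\le\ell\}.$$
By monotonicity of $N$, the maximum of $N+g_p$ over $\partial_pD_s$ is attained on $\Sigma$. We also note that
$$r(z)>r(p)-2\ell\qquad\text{for }z\in[0,p]\setminus D_s.\tag{5.3}$$

**Lemma 5.4.** *If $D\cap[0,p]\subset D_s$ and $Z\in[0,1]$ is $\mathcal F_D$-measurable, then*
$$\mathbb E[Z;A_p]\le Ce^{-cs^{1/50}}(q+\mathbb EZ).$$

*Proof.* By Proposition 1.6, $\mathbb P(A_p\mid\mathcal F_{D\cup D_s})=\mathbb P(A_p\mid\mathcal F_{D_s})$. It therefore suffices to find $B\in\mathcal F_{D_s}$ with $\mathbb P(B)\le Cqe^{-cs^{1/50}}$, off which this conditional probability is at most $Ce^{-cs^{1/50}}$. Errors of mean $O(n^{-\infty})$ are harmless and are omitted.

**The sign $+$.** Define the independent variables
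$$M_1=\max_\Sigma\big(N+2\rho(\cdot,p)+|\xi|\ell^{-1/3}\big),\qquad M_2=\max_\Sigma\big(g_p-2\rho(\cdot,p)-|\xi|\ell^{-1/3}\big).$$
Then $M\le M_1+M_2$. By Lemma 3.4, for $y\ge0$,
$$\mathbb P(M_2\ge yb)\le Ce^{-cy^{3/2}s^{-1/2}}+O(n^{-\infty}).\tag{5.4}$$
Since $u\eta^2=1$, we have $u\,r(z)^{1/3}\le u\,r(p)^{1/3}-sb/5$ on $\Sigma$. Together with (3.1), this gives
$$a_z+2\rho(z,p)+|\xi|\ell^{-1/3}\le a_p-\frac{sb}6-\frac{\xi^2}{2\ell}\qquad(z\in\Sigma).$$
Cover $\Sigma$ by cells centered at $\xi=ib^2$. Lemma 4.1 yields, up to $O(n^{-\infty})$,
$$\mathbb P\big(M_1\ge a_p+(y-s/6)b\big)\le Cq\sum_iw\Big(y+\frac{i^2}{8s}\Big)\le C\sqrt s\,q\,w(y).\tag{5.5}$$
Take $B=\{M_1\ge a_p-sb/12\}$, so that $\mathbb P(B)\le Cqe^{-cs}$. Off $B$, Corollary 2.2(i) and (5.4) bound the conditional probability of $A_p$ by $Ce^{-cs}$.

**The sign $-$.** Put $\lambda=s^{1/50}$ and
$$B=\{N+2\rho(\cdot,p)\le a_p+\lambda\ell^{1/3}\text{ on }\Sigma\}.$$
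Off $B$, Corollary 2.2(ii) and (3.2) bound the conditional probability of $A_p$ by $Ce^{-c\lambda}$.

To bound $\mathbb P(B)$, let $m=\ell/8$, and let $p_1$ be the point on the ray of $p$ with radius $r(p)-\ell+m$. On $B$, (3.1) gives
$$N\le a_p+\lambda\ell^{1/3}-2\ell+\xi^2/(4m)\qquad\text{on }\Sigma.$$
By Lemma 5.3 with $6\lambda$ in place of $\lambda$, with probability at least $e^{-C\lambda^{16}}$ we have
$$g_{p_1}\le2m-\xi^2/(4m)-3\lambda\ell^{1/3}\qquad\text{on }\Sigma\cap[0,p_1].$$
The two right sides sum to $a_p-2(\ell-m)-2\lambda\ell^{1/3}$, which is at most $a_{p_1}-s^{1/3}b-L$. By Corollary 2.2(i) and Lemma 4.1,
$$e^{-C\lambda^{16}}\,\mathbb P(B)\le\mathbb P\big(H(p_1)\le a_{p_1}-s^{1/3}b\big)+O(n^{-\infty})\le Cqe^{-cs^{1/3}}.$$
Since $16/50<1/3$, we get $\mathbb P(B)\le Cqe^{-cs^{1/3}}$. ∎

The next lemma will convert absolute errors into errors relative to $q$.

**Lemma 5.5.** *The bounds*
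$$\mathbb P(E)\le Cqe^{Cs^2},\qquad\mathbb P(A_p\setminus E)\le Cqe^{-s}\tag{5.6}$$
*hold in each of the following cases.*

*(i) The sign is $+$, and $E$ is a suitable event in $\mathcal F_{D_s}$.*

*(ii) The sign is $-$, $D$ is any lower set with $\rho(\cdot,p)\le\ell$ on $\partial_pD$, and*
$$E=\{N+2\rho(\cdot,p)\le a_p+s^2b\text{ on }\partial_pD\}.$$

*Proof.* (i) Take $E=\{M_1\ge a_p-s^2b\}$. The first bound follows from (5.5). For the second, split $E^c$ into the events $a_p-M_1\in(yb,(y+1)b]$, for $y\in s^2+\mathbb Z_{\ge0}$. By Corollary 2.2(i), (5.4) and (5.5),
$$\mathbb P(A_p\setminus E)\le Cq\sum_ye^{Cy-cy^{3/2}s^{-1/2}}+O(n^{-\infty}).\tag{5.7}$$
This suffices, since $y^{3/2}s^{-1/2}\ge y^{5/4}$.

(ii) Let $M'=\max_{\partial_pD}(N+2\rho(\cdot,p))$. Apply Lemma 4.1 at the point where the cut meets the ray of $p$. It gives $\mathbb P(M'\le a_p+yb)\le Cqe^{Cy}$ for $y\ge0$, and hence the first bound. On $\{M'>a_p+yb\}$, Corollary 2.2(ii) and (3.2) give $\mathbb P(A_p\mid\mathcal F_D)\le Ce^{-cy^{3/2}s^{-1/2}}$. So (5.7) holds again. ∎

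### 5.3. Separation in angle

**Lemma 5.6.** *Let $r(p)=r(p')\in[n,2n]$ and $|\theta(p)-\theta(p')|\le u^{46}n^{-1/3}$. With $\alpha=n|\theta(p)-\theta(p')|/b^2$,*
$$\mathbb P(A_p\cap A_{p'})\le Cq\exp\big(-c\min(\alpha,u)^{1/200}\big).$$

*Proof.* We may assume that $\alpha$ is large. Choose a frame in which $p=(\tau_0,-\Delta)$ and $p'=(\tau_0,\Delta)$ in $(\tau,\xi)$-coordinates, with $\Delta>0$. Then $\Delta\asymp\alpha b^2$. Put
$$p_0=(\tau_0,0),\qquad a=a_p=a_{p'},\qquad s=\min(\alpha,u)^{1/4},\qquad\ell=sb^3,\qquad\mu=\Delta^2/\ell.$$
We have $8\ell^{2/3}\le\Delta\le\ell$ and $\mu\ge c\alpha^{7/4}b$. Each of
$$\alpha\ell^{1/3},\qquad\Delta\ell^{-1/3},\qquad s^2b,\qquad\Delta^2/n,\qquad L$$
is $o(\mu)$ as $\alpha,u,n\to\infty$. Let $D=\{\tau\le\tau_0-\ell\}$.

**Step 1: the midpoint is not too high.** We find $E\in\mathcal F_D$ such that
$$\mathbb P(E)\le Cqe^{Cs^2},\qquad\mathbb P\big((A_p\cap A_{p'})\setminus E\big)\le Cqe^{-s},\tag{5.8}$$
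$$\mathbb P\big(E\cap\{H(p_0)>a+\mu/3\}\big)\le Cqe^{-c\alpha}+O(n^{-\infty}).\tag{5.9}$$

For the sign $+$, take $E$ from Lemma 5.5(i) with $2s$ in place of $s$. Passing between the present frame and that of $p$ changes $\tau(p-z)$ by a factor close to $1$ for $z\le p$, so $E\in\mathcal F_D$. Since $a_{p_0}-a=O(\Delta^2/n)$, (5.9) follows from Lemma 4.1.

For the sign $-$, apply Lemma 5.5(ii) to both $p$ and $p'$, with $8s$ and the lower set $D'=\{\tau\le\tau_0-8\ell\}$. Let $E$ be the intersection of the two events. By Lemma 3.4, except with probability $Ce^{-\alpha}+O(n^{-\infty})$,
$$g_{p_0}\le2\rho(\cdot,p_0)+2\alpha\ell^{1/3}+|\xi|\ell^{-1/3}\qquad\text{on }\{\tau=\tau_0-8\ell,\ |\xi|\le8\ell\}.$$
Suppose that this bound and $E$ both hold. Take $z$ on this segment with $\xi\ge0$, the other case being symmetric. Then $z\le p'$, so
$$N(z)+g_{p_0}(z)\le a+2\rho(z,p_0)-2\rho(z,p')+\xi\ell^{-1/3}+o(\mu).$$
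If $\xi\le\Delta$, (3.1) bounds the right side by $a+\mu/4+o(\mu)$. If $\xi\ge\Delta$, the same bound holds because
$$2\rho(z,p')-2\rho(z,p_0)\ge\frac{\xi^2-(\xi-\Delta)^2}{8\ell}\ge\xi\ell^{-1/3}.$$
By Corollary 2.2(i) for $p_0$ and $D'$, the left side of (5.9) is at most $Ce^{-\alpha}\mathbb P(E)+O(n^{-\infty})$. Since $s^2\le\sqrt\alpha$, (5.9) follows.

**Step 2: conditional decorrelation.** On $R=([0,p]\cap[0,p'])\setminus D\subset[0,p_0]$, write $\sigma=\tau_0-\tau\in(0,\ell)$ and set
$$F=a+\frac\mu2-2\rho(\cdot,p_0),\qquad G=2\rho(\cdot,p)+\alpha\ell^{1/3}+|\xi+\Delta|\sigma^{-1/3}.$$
Define $G'$ symmetrically. For $\xi\ge0$,
$$2\rho(\cdot,p_0)-2\rho(\cdot,p)\ge\frac{\Delta(\xi+\Delta)}\sigma\ge\mu,\qquad(\xi+\Delta)\sigma^{-1/3}\le\frac{\Delta(\xi+\Delta)}{8\sigma}.$$
Hence $F+G\le a-3\mu/8+o(\mu)\le a-L$ there. Likewise $F+G'\le a-L$ for $\xi\le0$.

By Lemma 3.2,
$$\mathbb P(N\not\le F\text{ on }R\mid\mathcal F_D)\le2\,\mathbb P(H(p_0)>a+\mu/3\mid\mathcal F_D).$$
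By Lemma 3.4, the bounds $g_p\le G$ and $g_{p'}\le G'$ fail with probability at most $Ce^{-\alpha}+O(n^{-\infty})$. Integrate Proposition 2.4 over $E$, and use (5.8) and (5.9). This gives
$$\mathbb P(A_p\cap A_{p'})\le\mathbb E\big[\mathbb P(A_{p'}\mid\mathcal F_D);A_p\big]+Cqe^{-s}.$$
Lemma 5.4, with $s/2$ in place of $s$, bounds the first term by $Cqe^{-cs^{1/50}}$. ∎

**Proposition 5.7.** *There is $\kappa>0$ with the following property. Let $p,p'$ have radii $r\le r'$ in $[n,2n]$, and let $|\theta(p)-\theta(p')|\le u^{45}n^{-1/3}$. Put*
$$K=\min\Big(u,\ \max\Big(\frac{r'-r}{b^3},\ \frac{n|\theta(p)-\theta(p')|}{b^2}\Big)\Big).$$
*Then $\mathbb P(A_p\cap A_{p'})\le Cqe^{-cK^\kappa}$.*

*Proof.* Assume that $K$ is large, and put $s=K^{1/500}$. If $r'-r\ge2sb^3$, apply Lemma 5.4 to $p'$ with $D=[0,p]$ and $Z=\mathbb P(A_p\mid N(p))$. This is allowed by (5.3).

Otherwise $n|\theta(p)-\theta(p')|/b^2\ge K$, and we reduce to equal radii. We may assume that the variables $\chi$ involved are at most $b$, at a cost of $O(n^{-\infty})$.

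For the sign $-$, let $p''$ be the point of radius $r$ on the ray of $p'$. Apply Lemma 5.5(ii) to $p'$, with $2s$ and with $D=\{\tau\le r\}$ in the frame of $p'$. Except with probability $Cqe^{-s}$, the event $A_{p'}$ implies $H(p'')\le a_{p''}+5s^2b$.

For the sign $+$, let $p''$ be the point of radius $r'$ on the ray of $p$. Then $a_{p''}\le a_p+2(r'-r)+sb$. By Corollary 2.2(ii) and (3.2), except with probability $Cqe^{-cs}$, the event $A_p$ implies $H(p'')>a_{p''}-5s^2b$.

In either case we obtain two events at equal radii, with parameter $\tilde u=u-5s^2\eta$. We have $\eta(\tilde u)\asymp\eta(u)$ and $q(\tilde u)\le Cqe^{Cs^2}$. By Lemma 5.6,
$$\mathbb P(A_p\cap A_{p'})\le Cqe^{-cs}+Cq\exp\big(CK^{1/250}-cK^{1/200}\big).\qquad∎$$

## 6. Proofs of the main results

*Proof of Theorem 1.1 when $I_\pm=\infty$.*

**Choice of levels.** Let $v_k=\max(\varphi(2^{k+1}),\underline u_k)$. This sequence is nondecreasing, and we claim that $\sum_kh(v_k,W_k)=\infty$. This is clear if $v_k=\varphi(2^{k+1})$ for all large $k$. Otherwise $v_k=\underline u_k$ infinitely often. Since $h(u,W)\ge(1+W)e^{-V(u)}$, along these $k$ we have
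$$\sum_{j\le k}h(v_j,W_j)\ge\frac{k+W_k^*}{(k(1+W_k^*))^{1/3}}\to\infty.$$
By (4.3), the series still diverges if we keep only the indices $k\ge k_0$ with $v_k\le\overline u_k$. Only these indices are used below.

Put $n_k=2^k$, $u_k=v_k+\eta(v_k)$ and $b_k=\eta(u_k)n_k^{1/3}$. Then $u_k$ is nondecreasing, $h(u_k,W_k)\asymp h(v_k,W_k)$, and
$$\Lambda_k/3\le V(u_k)\le C\log n_k.$$

Let $\mathcal P_k\subset\mathcal W$ consist of the points with
$$r\in(n_k+b_k^3\mathbb Z)\cap[n_k,\tfrac32n_k],\qquad\theta\in\frac{b_k^2}{n_k}\mathbb Z,\qquad|\theta|\le\frac{W_kn_k^{-1/3}}{2C_0}.$$
For $p\in\mathcal P_k$, define $A_p$ with parameter $u_k$. By (4.2),
$$m_k:=\sum_{p\in\mathcal P_k}\mathbb P(A_p)\asymp h(u_k,W_k),$$
so $\sum_km_k=\infty$.

Almost surely, $\chi_p\le b_k$ for all $p\in\mathcal P_k$ once $k$ is large. For such $k$, the event $A_p$ implies $\pm\bar N(p)\ge\varphi(r(p))r(p)^{1/3}$. It therefore suffices to show that infinitely many $A_p$ occur.

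**The second moment.** We sum $\mathbb P(A_p\cap A_{p'})$ over $p\in\mathcal P_j$ and $p'\in\mathcal P_k$, with $j\le k$, in three groups.

*Distant pairs.* Use Proposition 5.2. For a given $k$, the number of pairs is at most $Cu_k^{20}e^{2\Lambda_k}\le n_k^C$. Since $\log k\le\Lambda_k\le4u_k^3$, the additive errors have a finite total.

*Other pairs with $j=k$.* By Proposition 5.7, the sum over $p'$ for a fixed $p$ is at most
$$Cq(u_k)\sum_{|i|,|i'|\le u_k^C}\exp\big(-c\min(u_k,\max(|i|,|i'|))^\kappa\big)\le Cq(u_k).$$
These pairs contribute at most $Cm_k$.

*Other pairs with $j<k$.* Here $2^{k-j}\le2u_k^{60}$, and each point of $\mathcal P_j$ or $\mathcal P_k$ has at most $u_k^C$ partners in the other set. Since $r(p)\le\frac34r(p')$, (5.3) allows us to apply Lemma 5.4 to $p'$ with $s=u_k$ and $D=[0,p]$. These pairs contribute at most
$$Cu_k^Ce^{-cu_k^{1/50}}(m_j+m_k)\le C2^{j-k}(m_j+m_k).$$

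Let $T_K=\sum_{k\le K}m_k$ and fix $\varepsilon>0$. If $k_0$ is large, the three bounds give
$$\sum_{p,p'\in\bigcup_{k\le K}\mathcal P_k}\mathbb P(A_p\cap A_{p'})\le(1+\varepsilon)T_K^2+CT_K+C.$$
By the Kochen–Stone lemma [KS], the probability that infinitely many $A_p$ occur is at least the upper limit of $T_K^2$ divided by this double sum. Hence $\mathbb P(U_\pm)\ge(1+\varepsilon)^{-1}$ for every $\varepsilon>0$. ∎

*Proof of Corollary 1.2.* For (i), take $W=0$ and $V(\varphi(r))=\beta\log\log r$ for large $r$. The integral converges if $\beta>1$ and diverges if $\beta<1$.

For (ii), take $W=cr^{1/3}$ and $V(\varphi(r))=\beta\log r$. The threshold is now $\beta=1/3$. At large radii, $\bigcup_{s\ge1}sK$ contains a sector and is contained in a sector. ∎

*Proof of Theorem 1.3.* Suppose that $\log(1+W(r))=o(r)$. Fix a small $\varepsilon>0$, and consider the grid of points whose coordinates $x,y$ are integer powers of $1+\varepsilon$. Their radii are $r_i=(1+\varepsilon)^{i/2}$. Among the corners of grid rectangles that meet $\mathcal W$, at most $C_\varepsilon(1+W(2r_i))=e^{o(r_i)}$ have radius $r_i$. By Proposition 3.1(i), each of these has $|\bar N|\ge\varepsilon r_i$ with probability at most $Ce^{-c_\varepsilon r_i}$. The Borel–Cantelli lemma and the monotonicity of $N$ give the convergence.

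Conversely, suppose that $W(r)\ge e^{\delta r}$ along a sequence $r\to\infty$, for some $\delta>0$. Let $c_0=(1-F_2(2))/2$. Choose a large $m$ such that
$$c_0^{1/m}\ge e^{-\delta/2},\qquad\mathbb P(X_m>2m+2m^{1/3})-\mathbb P(\chi>m^{1/3})\ge c_0,$$
and put $\varepsilon=m^{-2/3}/10$. For $r$ in the sequence, let $p_i\in\mathcal W$ have radius $r$ and angle $2i\log(1/\varepsilon)$, for $1\le i\le e^{3\delta r/4}$. The rectangle $[\varepsilon p_i,p_i]$ is disjoint from $[0,p_j]$ for all $j<i$.

Walk from $\varepsilon p_i$ towards $p_i$ in $\lfloor(1-\varepsilon)r/m\rfloor$ steps, each of which increases the radius by $m$. Condition on the earlier steps and on the model in $\bigcup_{j<i}[0,p_j]$. By Corollary 2.2(ii), each step increases $N$ by at least $2m+m^{1/3}$ with conditional probability at least $c_0$. Therefore $N(p_i)\ge(2+\varepsilon)r$ with conditional probability at least $e^{-\delta r/2}$.

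So some $p_i$ satisfies this inequality with probability tending to one. Almost surely, this happens for infinitely many $r$. ∎

## Appendix A. One-point estimates

*Proof of Proposition 3.1.* Let $\lambda$ have the Poissonized Plancherel law with mean size $r^2$. For $t=0$ we have $X_r\overset d=\lambda_1$. For $t\in(0,1)$ and $\zeta>0$, we use the identity
$$\mathbb E\prod_{i\ge0}\frac1{1+\zeta t^{\,i-X_r}}=\mathbb E\prod_{i\ge0}\frac1{1+\zeta t^{\,i-\lambda_{i+1}}}$$
from [ABW, Section 5]; see also [DLM, Section 1.2].

Take $\zeta=t^k$ and $j\ge0$. The left product is at least $1-t^j/(1-t)$ when $X_r\le k-j$, and at most $t^j$ when $X_r\ge k+j$. The right product obeys the same bounds in terms of $\lambda_1$. Since $\mathbb P(\chi>j)\le Ct^j$, we obtain
$$\mathbb P(\lambda_1\le a-3j)-Ct^j\le\mathbb P(Z_r\le a)\le\mathbb P(\lambda_1\le a+3j)+Ct^j.\tag{A.1}$$

**Part (i).** For $r\ge1$, [BDJ, Lemma 7.1] gives
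$$\mathbb P(\lambda_1\ge2r+vr^{1/3})\le Ce^{-c\min(v^{3/2},\,vr^{1/3})},\qquad\mathbb P(\lambda_1\le2r-vr^{1/3})\le Ce^{-cv^3}.$$
Taking $j=vr^{1/3}/10$ in (A.1) proves (i) for $\ell=r$. The bounds for $\ell>r$ are weaker. For $r<1$, use the stochastic monotonicity of $X_r$.

**Part (ii).** Take $j=(\log r)^2$ in (A.1). In the stated ranges, the tails of $F_2$ are at least $\exp(-C(\log r)^{3/2})$, which is much larger than $t^j$. By (4.1), a shift of the argument by $O(jr^{-1/3})$ changes them by a factor $1+o(1)$. It therefore suffices to treat $\mathbb P(\lambda_1\le k)$ and its complement, where
$$k+1=2r+wr^{1/3},\qquad-2\sqrt{\log r}\le w\le2\log r.$$

Consider the operators on $L^2(0,\infty)$ with kernels
$$\mathsf A(x,y)=\mathrm{Ai}(w+x+y),\qquad\mathsf B(x,y)=r^{1/3}J_{k+1+\lfloor xr^{1/3}\rfloor+\lfloor yr^{1/3}\rfloor}(2r),$$
where $J_\nu$ is the Bessel function. Then $F_2(w)=\det(1-\mathsf A^2)$. The discrete Bessel formula [BOO] reads $\mathbb P(\lambda_1\le k)=\det(1-\mathsf B^2)$.

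For $x+y\le(\log r)^2$, the uniform Airy expansion of $J_\nu$ [NIST, §10.20] gives
$$|\mathsf B-\mathsf A|(x,y)\le Cr^{-3/10}\exp\big(-\tfrac23(w+x+y)_+^{3/2}\big).$$
For larger $x+y$, both kernels are bounded by $Cr^{1/3}e^{-c(x+y)}$. Here we use $|J_\nu(2r)|\le\exp(-(\nu-2r)^{3/2}/(3\sqrt\nu))$ for $\nu\ge2r$, which follows from Kapteyn's inequality [NIST, §10.14].

The Hilbert–Schmidt norm satisfies $\|\mathsf A\|_2^2\asymp1-F_2(w)$ for $w\ge0$, and $\|\mathsf A\|_2^2\asymp(1+|w|)^{3/2}$ for $w\le0$. Hence $\|\mathsf B-\mathsf A\|_2\le r^{-1/4}\|\mathsf A\|_2$ for large $r$, and the trace norm of $\mathsf A^2-\mathsf B^2$ is at most $3r^{-1/4}\|\mathsf A\|_2^2$.

Bothner [Bo] showed that the top eigenvalue $\mu_0$ of $\mathsf A^2$ satisfies $\log(1-\mu_0)\sim-\frac{2\sqrt2}3|w|^{3/2}$ as $w\to-\infty$. So $\|(1-\mathsf A^2)^{-1}\|$ is $r^{o(1)}$ in our range, and it is bounded for $w\ge0$. Therefore
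$$\frac{\mathbb P(\lambda_1\le k)}{F_2(w)}=\det\big(1+(1-\mathsf A^2)^{-1}(\mathsf A^2-\mathsf B^2)\big)=1+O\big(r^{-1/5}\|\mathsf A\|_2^2\big).$$
The error is $o(1)$ for $w\le0$ and $o(1-F_2(w))$ for $w\ge0$. This proves both asymptotics. ∎
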